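\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}

\numberwithin{equation}{section}

\newcommand{\F}{{\mathbb F}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\PGL}{{\rm PGL}_2}
\newcommand{\PSL}{{\rm PSL}_2}
\newcommand{\gon}{\operatorname{gon}}

\begin{document}
\baselineskip=15pt

\title[Expander coverings of bounded gonality]{Tame expander coverings
of bounded gonality in positive characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $U$ be the projective line with three points removed, over an
algebraic closure of $\F_p$. For every prime $p$ we construct tamely
ramified \'etale coverings of $U$ whose Schreier graphs form an expander
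family and whose gonality is at most seven; it is at most three if
$p\geq 5$. This answers in the negative a question of Ellenberg, Hall
and Kowalski, who showed that over the complex numbers the gonality in
such a family grows linearly with the degree. For odd $p$ we also
construct coverings of bounded gonality whose Galois closures have
Ramanujan graphs as dessins, and expander towers in which the gonality
grows as slowly as we please.
\end{abstract}

\maketitle

\section{Introduction}

Let $U$ be a smooth connected curve over an algebraically closed field,
and let $Y\longrightarrow U$ be a connected finite \'etale covering. The
gonality $\gon(Y)$ is the smallest degree of a nonconstant rational
function on $Y$. A finite set of generators of the fundamental group of
$U$ makes a fiber of the covering into a graph, called the Schreier
graph. A family of coverings of unbounded degree is an expander family
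if the spectral gaps of these graphs are bounded away from zero.

Over the complex numbers, Ellenberg, Hall and Kowalski proved that the
gonality in an expander family is at least a constant times the degree
\cite{EHK}. It still tends to infinity if the gap is bounded below only
by a negative power of the logarithm of the degree; they call such
families esperantist. This is the geometric input for their finiteness
theorems on points of bounded degree. The proof rests on the inequality
of Li and Yau \cite{LY}.

In positive characteristic, wild ramification has to be excluded,
because of coverings of genus zero such as those of Abhyankar \cite{Ab}.
A tame covering lifts to characteristic zero with the same genus and the
same Schreier graph, but gonality can drop under specialization. The
question raised at the end of \cite{EHK} is whether the gonality
nevertheless tends to infinity for tame coverings. Growth of gonality in
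characteristic $p$ has been proved by other methods in several cases:
by Poonen for modular curves \cite{Po}, and by Cadoret and Tamagawa for
coverings attached to suitable systems of representations modulo primes
$\ell\neq p$ \cite{CT}. There is also a non--archimedean Li--Yau
inequality, due to Cornelissen, Kato and Kool, in which the graph is the
dual graph of a reduction \cite{CKK}.

We show that the answer to the question is negative in every
characteristic. For $p\geq 5$ a counterexample is the family of curves
\begin{equation}\label{e0}
z^q(z+3t-2)\,=\,t^2(3z+t-2tz)\, ,
\end{equation}
regarded as coverings of the $t$--line of degree $q+1$, where $q=p^f$
and $f$ runs over the large primes. The function $z$ has degree at most
three on each of them.

To state the results, let $k$ be an algebraic closure of $\F_p$, and from
now on put
$$
U\,=\,\PP^1_k\setminus\{P_1,P_2,P_3\}\, ,\qquad
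(P_1,P_2,P_3)\,=\,(0,1,\infty)\, .
$$
The tame fundamental group $\pi^t_1(U)$ has topological generators
$\gamma_1,\gamma_2,\gamma_3$ with $\gamma_1\gamma_2\gamma_3=1$, such that
$\gamma_i$ generates an inertia group over $P_i$
\cite[Expos\'e XIII]{SGA}. The specializations of the usual three loops
are an example. We fix any such triple; the constants below do not depend
on it.

For permutations $g,h$ of a finite set $\Omega$, set
$$
\lambda(\Omega;g,h)\,=\,\min_\phi
\frac{\|\phi-\phi\circ g\|^2+\|\phi-\phi\circ h\|^2}{\|\phi\|^2}\, ,
$$
where $\phi$ runs over the nonzero functions in $\ell^2(\Omega)$ with sum
zero. For a tame covering $Y\longrightarrow U$, let $\lambda(Y)$ be this
number for the action of $\gamma_1,\gamma_3$ on a fiber. It is the
spectral gap of the Schreier graph. The \emph{dessin} of $Y$ is the
bipartite graph whose edges are the points of the fiber, and whose
vertices are the orbits of $\gamma_1$ and the orbits of $\gamma_3$. A
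connected $(r+1)$--regular graph is \emph{Ramanujan} if each of its
adjacency eigenvalues other than $\pm(r+1)$ has absolute value at most
$2\sqrt r$.

\begin{theorem}\label{thm0}
Let $p$ be a prime, and let $U$ be as above.
\begin{enumerate}
\item There are $\epsilon>0$ and connected tame \'etale coverings
$Y_n\longrightarrow U$, with degrees tending to infinity, such that
$\lambda(Y_n)\geq\epsilon$ and
$$
\gon(Y_n)\,\leq\,
\begin{cases} 3 & \text{if } p\geq 5,\\ 5 & \text{if } p=3,\\
7 & \text{if } p=2.\end{cases}
$$

\item Assume that $p$ is odd. Put $r=p$ if $p\geq 7$, $r=25$ if $p=5$,
and $r=27$ if $p=3$. There are connected tame \'etale coverings of $U$ of
arbitrarily large degree and of gonality at most $r+1$, such that the
dessins of their Galois closures are $(r+1)$--regular Ramanujan graphs.

\item Assume that $p$ is odd. There is $\epsilon>0$ with the following
property. For any nondecreasing unbounded function $\psi$ on the positive
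integers, there is a tower
$\cdots\longrightarrow Y_2\longrightarrow Y_1\longrightarrow U$ of
connected tame \'etale coverings, of unbounded degree, such that
$\lambda(Y_n)\geq\epsilon$ and $\gon(Y_n)\leq\psi(\deg(Y_n/U))$ for all
$n$.
\end{enumerate}
\end{theorem}

Part (1) is Theorem \ref{thm1}. Parts (2) and (3) are Theorem \ref{thm2}
and Corollary \ref{tower}, where an explicit value of $\epsilon$ is
given.

The coverings are constructed in Section \ref{sec.ex} by applying Lang's
theorem to a matrix of syzygies of powers of three linear forms. Such
syzygies were studied by Han and Monsky (see \cite{Mon}), and Brenner and
Kaid used syzygy bundles to exhibit Frobenius periodic vector bundles
\cite{BK}. Expansion is proved in Section \ref{sec.bg} by the method of
Bourgain and Gamburd \cite{BG}, which Bradford adapted to
${\rm SL}_2(\F_p[T])$ \cite{Br}. Section \ref{sec.q} contains the facts
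on Ramanujan graphs that are used in Section \ref{sec.r}.

\section{The examples}\label{sec.ex}

For each $n$ prime to $p$, the element $\gamma_i$ multiplies an $n$--th
root of a local parameter at $P_i$ by a primitive $n$--th root of unity.
This root of unity does not depend on $i$. To see this, apply the Kummer
characters of $t^{1/n}$ and $(1-t)^{1/n}$ to the relation
$\gamma_1\gamma_2\gamma_3=1$. We denote it by $\zeta_n$; thus
$\zeta_{nn'}^{n'}=\zeta_n$. An element of $\PGL(k)$ will be said to have
\emph{multiplier} $\xi$ if it is conjugate to the class of
${\rm diag}(\xi,1)$.

Let $t_1,t_2,t_3$ be the linear forms on $\PP^1$ obtained by homogenizing
$t$, $1-t$ and $-1$. So $t_i$ vanishes at $P_i$, and $t_1+t_2+t_3=0$. Let
$a=(a_1,a_2,a_3)$ be a triple of positive integers with even sum
$2\delta$. A \emph{syzygy} of degree $d$ is a triple $(F_1,F_2,F_3)$ of
binary forms of degree $d$ over $\F_p$ such that $F_1+F_2+F_3=0$ and
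$t_i^{a_i}$ divides $F_i$ for each $i$.

\begin{definition}\label{def1}
The triple $a$ is \emph{admissible} if
\begin{enumerate}
\item $a_i<\delta$ for each $i$,
\item there is no nonzero syzygy of degree $\delta-1$, and
\item there is no nonzero syzygy of degree $\delta$ such that
$t_i^{a_i+1}$ divides $F_i$ for two values of $i$.
\end{enumerate}
\end{definition}

Condition (1) is equivalent to the inequalities
\begin{equation}\label{tri}
a_i+a_{i'}\,>\,\delta \qquad (i\neq i')\, .
\end{equation}
Let $H$ be the plane $x_1+x_2+x_3=0$ over $\F_p$.

\begin{lemma}\label{matrix}
Let $a$ be admissible. There are forms $F_i(t,x)$ over $\F_p$, of degree
$\delta$ in $t$ and linear in $x\in H$, such that
\begin{enumerate}
\item $F_1+F_2+F_3=0$;
\item $F_i=t_i^{a_i}N_i(t,x)$, where $N_i(P_i,x)$ is a nonzero multiple
of $x_i$;
\item the endomorphism $M(t):x\longmapsto(F_1,F_2,F_3)(t,x)$ of $H$ has
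determinant $c\,t_1^{a_1}t_2^{a_2}t_3^{a_3}$, with $c\in\F_p^*$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\mathcal S$ be the kernel of the surjection
$\bigoplus_i{\mathcal O}(-a_i)\longrightarrow{\mathcal O}$ given by the
forms $t_i^{a_i}$. It is a vector bundle on $\PP^1$ of rank two and degree
$-2\delta$, and the syzygies of degree $d$ are the sections of
${\mathcal S}(d)$. Definition \ref{def1}(2) forces
${\mathcal S}\cong{\mathcal O}(-\delta)^{\oplus 2}$. Hence the space $V$
of syzygies of degree $\delta$ has dimension two, and a basis of $V$
remains independent over $\F_p(t)$.

Let $\ell_i$ be the linear form on $V$, defined up to a scalar, that
evaluates $F_i/t_i^{a_i}$ at $P_i$. By Definition \ref{def1}(3), any two
of the $\ell_i$ are independent. So they can be scaled to have sum zero,
and then $(\ell_1,\ell_2,\ell_3)$ is an isomorphism
$V\longrightarrow H$. Let $(F_i(t,x))_i$ be the syzygy corresponding to
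$x$. The first two statements hold by construction. The determinant of
$M(t)$ is a nonzero form of degree $2\delta$. Computing it in coordinates
$(x_i,x_{i'})$ shows that it is divisible by $t_i^{a_i}$ for each $i$.
This gives the third statement.
\end{proof}

Let $q$ be a power of $p$, and write $x^{(q)}=(x_1^q,x_2^q,x_3^q)$. Let
$\PP(H)$ be the space of lines in $H$. We define
\begin{equation}\label{curve}
C_q(a)\,=\,\{(t,[x])\in U\times\PP(H)\ \mid\ x^{(q)}\wedge M(t)x=0\}\, .
\end{equation}
For any $i\neq i'$, this is the curve $x_i^qF_{i'}=x_{i'}^qF_i$.

\begin{lemma}\label{triples}\mbox{}
\begin{enumerate}
\item If $b\geq2$ and $p\nmid b(b+1)$, then $(b,2,b)$ is admissible. In
the coordinate $z=-x_1/x_3$, the curve $C_q(b,2,b)$ is given by
\begin{equation}\label{expl}
z^q\big(z+(b+1)t-b\big)\,=\,t^b\big((b+1)z+t-btz\big)\, .
\end{equation}
\item If $p=2$, then $(3,5,6)$ is admissible.
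\end{enumerate}
\end{lemma}

\begin{proof}
Definition \ref{def1}(1) is clear in both cases.

In the first case $p$ is odd and $\delta=b+1$. A nonzero syzygy of degree
$b$ would give a nonzero polynomial $ct^b+c'$ with a double zero at $1$.
There is none, because $p\nmid b$. A syzygy of degree $b+1$ is given by
$$
F_1\,=\,t^b(c_1+c_2t)\, ,\qquad F_3\,=\,c_3+c_4t\, ,
$$
such that $F_1+F_3$ has a double zero at $1$. This means that
$$
(b+1)c_2\,=\,-bc_1-c_4\, ,\qquad (b+1)c_3\,=\,-c_1-bc_4\, .
$$
The coefficient of $(t-1)^2$ in $F_1+F_3$ is then
$$
\binom b2c_1+\binom{b+1}2c_2\,=\,-\frac b2(c_1+c_4)\, .
$$
So we may take $(\ell_1,\ell_2,\ell_3)=(c_1,-c_1-c_4,c_4)$, and these
forms are pairwise independent. Putting $c_1=z$ and $c_4=-1$ yields
Eqn.~\eqref{expl}.

In the second case $\delta=7$. Write $X=t_1$ and $Y=t_2$, so that
$t_3=X+Y$. A nonzero syzygy of degree at most seven has $F_3\neq0$, since
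otherwise $X^3Y^5$ would divide $F_1$. We have
$$
t_3^6\,=\,X^6+X^4Y^2+X^2Y^4+Y^6\, ,\qquad
t_3^7\,=\,\sum_{e=0}^7X^eY^{7-e}\, .
$$
Thus $t_3^6\notin(X^3,Y^5)$, which is Definition \ref{def1}(2). Next,
$t_3^7$ lies in neither $(X^4,Y^5)$ nor $(X^3,Y^6)$. Finally,
$$
(cX+c'Y)\,t_3^6\,\equiv\,cX^3Y^4+c'X^2Y^5 \mod (X^4,Y^6)\, .
$$
These three facts give Definition \ref{def1}(3).
\end{proof}

For $b=2$, Eqn.~\eqref{expl} is Eqn.~\eqref{e0}.

\begin{proposition}\label{tame}
Let $a$ be admissible, and let $q>\delta+1$. Then
$C_q(a)\longrightarrow U$ is a tame finite \'etale covering of degree
$q+1$. It is associated to a homomorphism
$$
\rho_q\,:\,\pi_1^t(U)\,\longrightarrow\,\PGL(\F_q)
$$
and the action of $\PGL(\F_q)$ on $\PP^1(\F_q)$. The element
$g_i=\rho_q(\gamma_i)$ fixes two points of $\PP^1(\F_q)$ and has
multiplier $\zeta_{q-1}^{a_i}$.
\end{proposition}

\begin{proof}
Choose a basis of $H$ over $\F_p$, and regard $M$ as an invertible matrix
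of functions on $U$. By Lang's theorem \cite{La}, the equation
$R^{(q)}=MR$ in an invertible matrix $R$ defines a finite \'etale
${\rm GL}_2(\F_q)$--torsor over $U$. On this torsor the substitution
$x=Ry$ turns the equation of $C_q(a)$ into $y^{(q)}\wedge y=0$, which
defines $\PP^1(\F_q)$. Hence $C_q(a)$ is finite \'etale of degree $q+1$,
with monodromy in $\PGL(\F_q)$. The identification of a geometric fiber
with $\PP^1(\F_q)$ is projective linear, so it preserves cross ratios.

Fix $i\neq i'$, and put $s=t_i/t_{i'}$ and $z=x_i/x_{i'}$. By Lemma
\ref{matrix}(2), the equation of the curve has the form
$$
z^q(u_1z+u_2)\,=\,s^{a_i}(u_3z+su_4)\, ,\qquad u_1,\ldots,u_4\in\F_p[s]\, .
$$
The determinant $s^{a_i}(u_2u_3-su_1u_4)$ vanishes to order exactly $a_i$
by Lemma \ref{matrix}(3). Therefore $u_2(0)u_3(0)\neq0$. Substitute
$s=\sigma^{q-1}$ and $z=\sigma^{a_i}w$, and divide by $\sigma^{a_iq}$. We
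get
\begin{equation}\label{local}
w^q(\sigma^{a_i}u_1w+u_2)\,=\,u_3w+\sigma^{q-1-a_i}u_4\, .
\end{equation}
Regard Eqn.~\eqref{local} as a binary form of degree $q+1$ over
$k[[\sigma]]$. Since $0<a_i<q-1$, the zeros of its reduction are
$w=\infty$ and the $q$ roots of $u_2(0)w^q=u_3(0)w$. They are distinct. By
Hensel's lemma the covering splits over $k((\sigma))$, so it is tame at
$P_i$.

The element $\gamma_i$ sends $\sigma$ to $\zeta_{q-1}\sigma$. It therefore
sends a root $z=\sigma^{a_i}w$, where $w$ reduces to $\overline w$, to the
root whose $w$--coordinate reduces to $\zeta_{q-1}^{a_i}\overline w$. The
cross ratios of the roots lie in $\F_q$, so reduction does not change
them. Consequently $g_i$ fixes the two roots with
$\overline w=0,\infty$, and it has multiplier $\zeta_{q-1}^{a_i}$.
\end{proof}

We recall Dickson's classification \cite{Di}. Let $G$ be a subgroup of
$\PGL(\F_q)$ that does not contain $\PSL(\F_q)$. Then one of the following
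holds: $G$ fixes a point of $\PP^1(k)$; $G$ is dihedral; $G$ is one of
$A_4$, $S_4$, $A_5$; or $G$ is conjugate to a subgroup of
$\PGL(\F_{q_0})$ for a proper subfield $\F_{q_0}$ of $\F_q$.

\begin{proposition}\label{group}
In the situation of Proposition \ref{tame}, assume that $g_1$ and $g_3$
have order greater than two, and that some $g_i$ has order greater than
$\max\{5,\sqrt q+1\}$. Then the image of $\rho_q$ contains $\PSL(\F_q)$,
the curve $C_q(a)$ is connected, and $\gon(C_q(a))\leq\delta$.
\end{proposition}

\begin{proof}
The image $G$ of $\rho_q$ is generated by $g_1$ and $g_3$. Suppose that
$G$ fixes a point of $\PP^1(k)$. It is one of the two fixed points of
$g_1$, so it lies in $\PP^1(\F_q)$. The covering then has a section
$[x]=[h(t)]$, where the components of $h$ are forms of some degree $e$
without a common zero. The vector $M(t)h$ is nonzero and proportional to
$h^{(q)}$. Hence
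$$
M(t)h\,=\,\varphi\cdot h^{(q)}
$$
for a nonzero form $\varphi$ of degree $\delta-(q-1)e$. As $q-1>\delta$,
we get $e=0$. The constant vector $h\in H\otimes k$ has at least two
nonzero coordinates, say those with indices $i$ and $i'$. By Lemma
\ref{matrix}(2), the form $t_i^{a_i}t_{i'}^{a_{i'}}$ divides $\varphi$.
This contradicts Eqn.~\eqref{tri}. So $G$ has no fixed point.

In particular $G$ is not cyclic. It is not dihedral either, since it is
generated by elements of order greater than two. The elements of $A_4$,
$S_4$ and $A_5$ have order at most five, and the semisimple elements of
$\PGL(\F_{q_0})$ have order at most $q_0+1\leq\sqrt q+1$. Dickson's
classification now shows that $G$ contains $\PSL(\F_q)$. Thus $G$ is
transitive on $\PP^1(\F_q)$, and $C_q(a)$ is connected.

The projection $C_q(a)\longrightarrow\PP(H)$ is injective on the fibers
over $U$, so it is nonconstant. Its degree is at most $\delta$, because
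the equation in Eqn.~\eqref{curve} has degree $\delta$ in $t$.
\end{proof}

\section{Expansion and bounded gonality}\label{sec.bg}

Let $G$ be a finite group, and let $g,h\in G$ act on $G$ by translation.
The regular representation contains every irreducible one. Hence
$\lambda(G;g,h)$ is the largest constant $c$ such that
$$
\|v-gv\|^2+\|v-hv\|^2\,\geq\,c\,\|v\|^2
$$
in every unitary representation of $G$ without nonzero invariant vectors.
In particular, if $\widetilde Y$ is a connected tame Galois covering of $U$
that dominates $Y$, then
\begin{equation}\label{dom}
\lambda(Y)\,\geq\,\lambda(\widetilde Y)\, .
\end{equation}

We will use the following form of the Bourgain--Gamburd argument. It
combines the criterion of \cite[Section 3]{BGGT} with the product theorem
and the quasirandomness of simple groups of Lie type, both of which are
recalled there.

\begin{proposition}[\cite{BG}, \cite{BGGT}]\label{machine}
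For each $\kappa>0$ there is $\epsilon>0$ such that the following holds
for all sufficiently large $q$. Let $g,h\in G=\PSL(\F_q)$, and let $\mu$
be the average of the point masses at $g^{\pm1},h^{\pm1}$. Suppose that
for some even $n\leq\log|G|$ we have $\mu^{*n}(B)\leq|G|^{-\kappa}$ for
every proper subgroup $B$ of $G$. Then $\lambda(G;g,h)\geq\epsilon$.
\end{proposition}

The next lemma follows \cite{BG}. As in \cite{Br}, a restriction on the
degree of the field takes care of the subfield subgroups.

\begin{lemma}\label{girth}
Fix $p$ and $0<c\leq 1$. There is $\epsilon>0$ with the following
property. Let $f$ be a sufficiently large prime, and let
$g,h\in G=\PSL(\F_{p^f})$ satisfy no nontrivial reduced relation of length
less than $cf$. Then $\lambda(G;g,h)\geq\epsilon$.
\end{lemma}

\begin{proof}
Let $n$ be the largest even integer with $16n<cf$. Note that
$n\leq\log|G|$. Take a proper subgroup $B$ of $G$. Let $\Sigma$ be the set
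of elements of length at most $n$ in the free group on two letters whose
value at $(g,h)$ lies in $B$. Since $f$ is prime, Dickson's classification
shows that either $|B|\leq\max\{60,p^3\}$ or $B$ is metabelian. In the
first case $|\Sigma|\leq|B|$, because evaluation is injective on $\Sigma$.

Assume that $B$ is metabelian. For $w_1,\ldots,w_4\in\Sigma$, the word
$[[w_1,w_2],[w_3,w_4]]$ has length at most $16n$ and value $1$, so it is
trivial. The commutators of elements of $\Sigma$ therefore commute with
each other, and they lie in one cyclic subgroup of the free group. A
cyclic subgroup has at most $2l+1$ elements of length at most $l$. Suppose
that $\Sigma$ contains some $w_0\neq1$. The map $w\longmapsto[w,w_0]$
takes at most $8n+1$ values on $\Sigma$. Each of its fibers lies in a
coset of the centralizer of $w_0$, which is cyclic, so each fiber has at
most $4n+1$ elements. Hence $|\Sigma|\leq(8n+1)(4n+1)$.

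By Kesten's theorem \cite{Ke}, the simple random walk on the free group is
at any given element after $n$ steps with probability at most
$(\sqrt3/2)^n$. In both cases we conclude that
$$
\mu^{*n}(B)\,\leq\,\max\{60,\,p^3,\,(8n+1)(4n+1)\}\cdot(\sqrt3/2)^n\, .
$$
For large $f$ we have $n\geq cf/17$, while $|G|\leq p^{3f}$. So the
right--hand side is at most $|G|^{-\kappa}$ for some $\kappa>0$ that
depends only on $p$ and $c$. Now apply Proposition \ref{machine}.
\end{proof}

\begin{theorem}\label{thm1}
Let $a$ be an admissible triple with sum $2\delta$. There is $\epsilon>0$
such that for every sufficiently large prime $f$, with $q=p^f$, the
covering $C_q(a)\longrightarrow U$ is connected and tame, and
$$
\gon(C_q(a))\,\leq\,\delta\, ,\qquad
\lambda(C_q(a))\,\geq\,\lambda(\widetilde C_q(a))\,\geq\,\epsilon\, ,
$$
where $\widetilde C_q(a)$ is the Galois closure. We may take $a=(2,2,2)$
if $p\geq5$, $a=(4,2,4)$ if $p=3$, and $a=(3,5,6)$ if $p=2$.
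\end{theorem}

\begin{proof}
The last statement follows from Lemma \ref{triples}. By Proposition
\ref{tame}, the order of $g_i$ is at least $(q-1)/a_i$. So Proposition
\ref{group} applies for large $q$. In view of Eqn.~\eqref{dom}, it remains
to bound $\lambda(G;g_1,g_3)$ from below, where $G$ is the image of
$\rho_q$.

We first show that $(g_1,g_3)$ is a specialization of one of two pairs of
matrices over $\F_p[T]$ that do not depend on $q$. Put
$\zeta=\zeta_{q-1}$. For $i=1,3$, lift $g_i$ to a matrix $\widehat g_i$
with eigenvalues $1$ and $\zeta^{a_i}$. The product $g_1g_3$ is conjugate
to $g_2^{-1}$. Hence $\widehat g_1\widehat g_3$ has eigenvalues $\xi$ and
$\xi\zeta^{a_2}$, where $\xi^2\zeta^{a_2}=\zeta^{a_1+a_3}$. It follows that
\begin{equation}\label{trace}
{\rm tr}(\widehat g_1\widehat g_3)\,=\,
\pm(\zeta^{\delta-a_2}+\zeta^{\delta})\, .
\end{equation}
The two matrices have no common eigenvector, since $G$ contains
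$\PSL(\F_q)$. So their eigenvectors for the eigenvalue $1$ form a basis.
In this basis $\widehat g_1$ is upper triangular and not diagonal, and
$\widehat g_3$ is lower triangular. Rescale the basis so that the upper
right entry of $\widehat g_1$ is $1$. Then Eqn.~\eqref{trace} shows that
$\widehat g_1=A(\zeta)$ and $\widehat g_3=B_\pm(\zeta)$, where
$$
A\,=\,\begin{pmatrix}1&1\\0&T^{a_1}\end{pmatrix},\qquad
B_\pm\,=\,\begin{pmatrix}T^{a_3}&0\\
\pm(T^{\delta-a_2}+T^\delta)-T^{a_1}-T^{a_3}&1\end{pmatrix}.
$$

Consider $A$ and $B_\pm$ over the local field $\F_p((T))$. Each has two
eigenvalues of different absolute values. If they had a common
eigenvector, the trace of $AB_\pm$ would be $1+T^{a_1+a_3}$ or
$T^{a_1}+T^{a_3}$. But this trace has valuation $\delta-a_2$, and
$$
0\,<\,\delta-a_2\,<\,\min\{a_1,a_3\}
$$
by Definition \ref{def1}(1) and Eqn.~\eqref{tri}. So the attracting and
repelling fixed points of $A$ and $B_\pm$ are four distinct points. By the
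ping--pong lemma there is an even integer $N>0$ such that, for either
sign, $A^N$ and $B_\pm^N$ freely generate a free subgroup of
$\PGL(\F_p((T)))$.

Take a nontrivial reduced word of length $l$ in $A^N$ and $B_\pm^N$.
Replace the inverses in it by adjugate matrices. The result is a nonscalar
matrix over $\F_p[T]$ whose entries have degree at most $lN\delta$. As
$\zeta$ has degree $f$ over $\F_p$, this matrix remains nonscalar at
$T=\zeta$ if $lN\delta<f$. The elements $g_1^N$ and $g_3^N$ lie in
$G'=\PSL(\F_q)$, because $N$ is even. Lemma \ref{girth}, with
$c=1/(N\delta)$, gives
\begin{equation}\label{gap}
\lambda(G';g_1^N,g_3^N)\,\geq\,\epsilon'
\end{equation}
for some $\epsilon'>0$ independent of $f$.

Now take a nontrivial irreducible unitary representation of $G$. Suppose
that it has no nonzero $G'$--invariant vector. Since
$\|v-g_i^Nv\|\leq N\|v-g_iv\|$, Eqn.~\eqref{gap} gives
$$
\|v-g_1v\|^2+\|v-g_3v\|^2\,\geq\,\frac{\epsilon'}{N^2}\,\|v\|^2\, .
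$$
Otherwise it is the nontrivial character of the group $G/G'$ of order two,
and then $g_1$ or $g_3$ acts by $-1$. Thus
$\epsilon=\min\{4,\epsilon'/N^2\}$ has the required property.
\end{proof}

The linear lower bound for the gonality also fails for Galois coverings.

\begin{corollary}\label{galois}
For every $p$ there is an expander family of connected tame Galois
coverings $Y_n\longrightarrow U$ such that
$\gon(Y_n)=O\big(\deg(Y_n/U)^{2/3}\big)$.
\end{corollary}

\begin{proof}
The curve $\widetilde C_q(a)$ in Theorem \ref{thm1} has degree at least
$q(q^2-1)/2$ over $U$. It has degree at most $q(q-1)$ over $C_q(a)$, so
its gonality is at most $\delta q(q-1)$.
\end{proof}

\section{Some results on Ramanujan graphs}\label{sec.q}

In this section $p$ is odd, $r$ is a power of $p$, and $m=r+1$. The graphs
that appear are of the kind constructed by Morgenstern \cite{Mor}, and the
lattice is closely related to the one used by Lubotzky, Samuels and Vishne
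\cite{LSV}. We need a description of them in terms of two elements of
order $m$, so we give the details.

Let $K=\F_r(\theta)$ and $K_\infty=\F_r((1/\theta))$. Let $\mathcal T$ be
the $m$--regular Bruhat--Tits tree of $\PGL(K_\infty)$; see \cite{Se}. We
quote the following theorem.

\begin{theorem}[\cite{Dr}, \cite{JL}; see also \cite{Mor}]\label{drin}
Let $D$ be a quaternion division algebra over $K$ that splits over
$K_\infty$. Let $\mathcal A\subset D$ be an $\F_r[\theta]$--order, and let
$0\neq Q\in\F_r[\theta]$. Consider the functions on the vertices of
$\mathcal T$ that are invariant under
$\mathcal A^*\cap(1+Q\mathcal A)$. Every eigenvalue of the adjacency
operator on this space is either $\pm m$ or has absolute value at most
$2\sqrt r$.
\end{theorem}

This is Drinfeld's Ramanujan--Petersson theorem, transferred to $D^*$ by
the Jacquet--Langlands correspondence. The eigenvalues $\pm m$ come from
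the one--dimensional automorphic representations.

Fix a nonsquare $\nu\in\F_r$. Let $\mathcal A$ be the
$\F_r[\theta]$--algebra generated by $\mathbf i$ and $\mathbf j$ with the
relations
\begin{equation}\label{rel}
\mathbf i^2\,=\,\mathbf j^2\,=\,\nu\, ,\qquad
\mathbf i\mathbf j+\mathbf j\mathbf i\,=\,2\nu\theta\, .
\end{equation}
It is free with basis $1,\mathbf i,\mathbf j,\mathbf i\mathbf j$. The
element $\mathbf j-\theta\mathbf i$ anticommutes with $\mathbf i$, and its
square is $\nu(1-\theta^2)$. So $\mathcal A$ is an order in the quaternion
algebra $D=(\nu,\nu(1-\theta^2))$ over $K$. At a place of degree one, $D$
splits if and only if $1-\theta^2$ has even valuation. Hence $D$ is a
division algebra, and it splits over $K_\infty$. Put
$$
\Gamma\,=\,\mathcal A^*/\F_r^*\, ,\qquad
S\,=\,\F_r[\mathbf i]^*/\F_r^*\, ,\qquad
S'\,=\,\F_r[\mathbf j]^*/\F_r^*\, .
$$
The groups $S$ and $S'$ are cyclic of order $m$.

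\begin{lemma}\label{lattice}
The group $\Gamma$ is generated by $S$ and $S'$. It preserves the
bipartition of $\mathcal T$ and acts simply transitively on the edges. The
stabilizers of the two ends of a suitable edge are $S$ and $S'$.
\end{lemma}

\begin{proof}
The field $K_\infty[\mathbf i]$ is an unramified quadratic extension of
$K_\infty$. Its ring of integers preserves a lattice, and $S$ permutes the
$m$ lines in the reduction of this lattice simply transitively. So $S$
fixes a vertex $v$ and acts simply transitively on the edges at $v$. In
particular, $v$ is the only point of $\mathcal T$ fixed by $\mathbf i$. In
the same way $S'$ and $\mathbf j$ determine a vertex $v'$.

The element $\mathbf i\mathbf j$ therefore has translation length
$2\,{\rm dist}(v,v')$. On the other hand, its reduced trace is
$2\nu\theta$ and its reduced norm is $\nu^2$. So its eigenvalues have
valuations $1$ and $-1$, and its translation length is two. Thus $v$ and
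$v'$ are joined by an edge. Since $\mathcal T$ is connected, the group
generated by $S$ and $S'$ is transitive on edges.

The reduced norm of a unit of $\mathcal A$ lies in $\F_r^*$, so $\Gamma$
preserves the bipartition. For the same reason, a unit that fixes the edge
$vv'$ lies in the Iwahori order $\mathcal I\subset M_2(K_\infty)$ of that
edge. The ring $\mathcal A\cap\mathcal I$ is discrete and compact, hence
finite. Being contained in $D$, it is a field. As $\mathcal I$ admits an
$\F_r$--algebra homomorphism to $\F_r$, this field is $\F_r$. So the
stabilizer of the edge in $\Gamma$ is trivial, and the lemma follows.
\end{proof}

Set
\begin{equation}\label{eps}
\epsilon(r)\,=\,4\sin^2\Big(\frac\pi m\Big)
\Big(1-\frac{2\sqrt r}{m}\Big)\,>\,0\, .
\end{equation}

\begin{proposition}\label{raman}
Let $\omega\in k$ be a primitive $m$--th root of unity. Let
$g,h\in\PGL(k)^n$, where $n\geq1$, and assume that every component of $g$
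and of $h$ has multiplier $\omega$. Let $G$ be the finite group generated
by $g$ and $h$. Then the bipartite graph with edge set $G$ and vertex set
$G/\langle g\rangle\sqcup G/\langle h\rangle$ is an $m$--regular Ramanujan
graph. Moreover, $\lambda(G;g,h)\geq\epsilon(r)$.
\end{proposition}

\begin{proof}
Choose $\alpha\in\F_{r^2}\subset k$ with $\alpha^2=\nu$. Since $\omega$
has norm one over $\F_r$, we can write
$\omega=(c+c'\alpha)/(c-c'\alpha)$ with $c,c'\in\F_r$. The classes of
$c+c'\mathbf i$ and $c+c'\mathbf j$ generate $S$ and $S'$ respectively.

Consider one factor of $\PGL(k)^n$. The components of $g$ and $h$ in it
are represented by $c+c'I$ and $c+c'J$, where $I$ and $J$ are matrices
with eigenvalues $\pm\alpha$. As $I$ and $J$ have trace zero, $IJ+JI$ is a
scalar, say $2\nu\theta_0$. By Eqn.~\eqref{rel} there is an
$\F_r$--algebra homomorphism
$$
\mathcal A\,\longrightarrow\,M_2(k)\, ,\qquad
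(\theta,\mathbf i,\mathbf j)\,\longmapsto\,(\theta_0,I,J)\, .
$$
It kills the minimal polynomial of $\theta_0$ over $\F_r$. Let $Q$ be the
product of these polynomials for the $n$ factors.

Using Lemma \ref{lattice}, we obtain a surjection
$\Gamma\longrightarrow G$ that maps $S$ and $S'$ isomorphically onto
$\langle g\rangle$ and $\langle h\rangle$. Its kernel $\Delta$ contains
the image of $\mathcal A^*\cap(1+Q\mathcal A)$. The graph in the statement
is $\Delta\backslash\mathcal T$. It is connected and $m$--regular, and it
is Ramanujan by Theorem \ref{drin}.

Let $W\subset\ell^2(G)$ be the space of functions with sum zero, on which
$G$ acts by right translation. Let $P$ and $P'$ be the orthogonal
projections of $W$ onto the invariants of $g$ and of $h$. The restriction
of $mP'$ to the image of $P$ is the adjacency operator from one side of
the graph to the other. The eigenvalues $\pm m$ occur only for functions
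that are constant on each side. Hence $\|P'P\|\leq2\sqrt r/m$. Since
$\|P+P'\|\leq1+\|P'P\|$ for any two orthogonal projections, we get
$$
\|\phi-P\phi\|^2+\|\phi-P'\phi\|^2\,=\,\langle(2-P-P')\phi,\phi\rangle
\,\geq\,\Big(1-\frac{2\sqrt r}m\Big)\|\phi\|^2
$$
for all $\phi\in W$. The eigenvalues of $g$ are $m$--th roots of unity, so
$\|\phi-g\phi\|\geq2\sin(\pi/m)\|\phi-P\phi\|$. The same holds for $h$ and
$P'$. This gives the bound in Eqn.~\eqref{eps}.
\end{proof}

\section{Ramanujan dessins and towers}\label{sec.r}

We keep the notation of Section \ref{sec.q}. Assume that there is an
integer $j$ such that
\begin{equation}\label{j}
0<j<m\, ,\qquad \gcd(j,m)=1\, ,\qquad j\not\equiv0,1 \pmod p\, .
\end{equation}
This holds for the values of $r$ in Theorem \ref{thm0}(2). If $r=p\geq7$,
take for $j$ the odd one of the two integers $(p-1)/2$ and $(p-3)/2$. If
$r=25$ take $j=3$, and if $r=27$ take $j=5$.

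We now let the triple $a$ vary with $q$. The bound on the gonality in
Proposition \ref{group} then grows with $q$, and we will use a different
rational function.

\begin{theorem}\label{thm2}
Let $q>11$ be a power of $r^2$, and put $b=j(q-1)/m$. Then $(b,2,b)$ is
admissible, and $X_q:=C_q(b,2,b)$ is a connected tame \'etale covering of
$U$ of degree $q+1$. The dessin of its Galois closure is an
$m$--regular Ramanujan graph. Furthermore,
$$
\lambda(X_q)\,\geq\,\epsilon(r)\qquad\text{and}\qquad
\gon(X_q)\,\leq\,m\, .
$$
\end{theorem}

\begin{proof}
The number $(q-1)/m$ is an integer, and it is at least $r-1\geq2$. So
$b\geq2$ and $\delta=b+1<q-1$. Since $m\equiv1\pmod p$, we have
$b\equiv-j\pmod p$, and Eqn.~\eqref{j} shows that $p\nmid b(b+1)$. Thus
Lemma \ref{triples}(1) and Proposition \ref{tame} apply. The elements
$g_1$ and $g_3$ have multiplier
\begin{equation}\label{omega}
\zeta_{q-1}^{\,b}\,=\,\zeta_m^{\,j}\, ,
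\end{equation}
which is a primitive $m$--th root of unity. The element $g_2$ has order
$(q-1)/2>\max\{5,\sqrt q+1\}$. By Proposition \ref{group}, the curve $X_q$
is connected. The statements about the dessin and about $\lambda(X_q)$
follow from Proposition \ref{raman} and Eqn.~\eqref{dom}.

To bound the gonality, use the coordinates of Eqn.~\eqref{expl}, and
consider the function $z^m/t^j$ on the dense open subset of $X_q$ where
$z\neq0,\infty$. Take any $c\in k^*$. Since $j$ and $m$ are coprime, the
map
$$
\tau\,\longmapsto\,(t,z)\,=\,(\tau^m,c\tau^j)
$$
is an isomorphism from ${\mathbb G}_m$ onto the subscheme $z^m/t^j=c^m$ of
${\mathbb G}_m^2$. Substitute it in Eqn.~\eqref{expl}. As $mb=jq-j$, both
sides are divisible by $\tau^{jq}$, and the equation becomes
$$
c^q\big(c\tau^j+(b+1)\tau^m-b\big)\,=\,(b+1)c+\tau^{m-j}-bc\,\tau^m\, .
$$
This equation has degree at most $m$ in $\tau$. It is not an identity,
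because $m-j$ is different from $0$, $j$ and $m$. So every fiber of
$z^m/t^j$ on this open subset is a finite scheme of length at most $m$.
The function is therefore nonconstant of degree at most $m$.
\end{proof}

The multiplier in Eqn.~\eqref{omega} does not depend on $q$. This allows
us to combine the coverings $X_q$ without losing the spectral gap.

\begin{corollary}\label{tower}
Let $\psi$ be a nondecreasing unbounded function on the positive integers.
There is a tower
$\cdots\longrightarrow Y_2\longrightarrow Y_1\longrightarrow U$ of
connected tame \'etale coverings, of unbounded degree, such that
$$
\lambda(Y_n)\,\geq\,\epsilon(r)\qquad\text{and}\qquad
\gon(Y_n)\,\leq\,\psi(\deg(Y_n/U))
$$
for all $n\geq1$.
\end{corollary}

\begin{proof}
Put $Y_0=U$ and $q_0=11$. Suppose that $Y_{n-1}$ has been constructed, and
let $d$ be its degree over $U$. Choose a power $q_n>q_{n-1}$ of $r^2$ with
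$\psi(q_n+1)\geq md$. Let $Y_n$ be a connected component of
$Y_{n-1}\times_UX_{q_n}$. Its degree over $U$ is at least $q_n+1$, and its
degree over $X_{q_n}$ is at most $d$. Theorem \ref{thm2} gives
$$
\gon(Y_n)\,\leq\,md\,\leq\,\psi(\deg(Y_n/U))\, .
$$

The curve $Y_n$ is dominated by the Galois covering of $U$ that
corresponds to the kernel of
$$
(\rho_{q_1},\ldots,\rho_{q_n})\,:\,\pi_1^t(U)\,\longrightarrow\,
\PGL(k)^n\, .
$$
By Eqn.~\eqref{omega}, all components of the images of $\gamma_1$ and
$\gamma_3$ have multiplier $\zeta_m^{\,j}$. Proposition \ref{raman} and
Eqn.~\eqref{dom} now give $\lambda(Y_n)\geq\epsilon(r)$.
\end{proof}

\begin{remark}
We add three comments on the scope of the examples.
\begin{enumerate}
\item By Proposition \ref{tame} and the Riemann--Hurwitz formula, the
curve in Eqn.~\eqref{e0} has genus $(q-9)/2$ for large $q$. Lift the
coverings of Theorem \ref{thm1} to characteristic zero. By \cite{EHK}, the
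lifts have gonality at least a constant times $q$. So for $p\geq5$ the
gonality falls, under good reduction, from a constant times the genus to
at most three.

\item The negative answer does not depend on our choice of generators.
With respect to any finite set of topological generators of $\pi_1^t(U)$,
the monodromy groups in Theorem \ref{thm1} have diameter at most a fixed
power of $\log q$, by \cite{PS}. Hence the family is esperantist for every
such set.

\item Our base curve is affine, and the monodromy groups have order
divisible by $p$. We prove nothing about \'etale coverings of a projective
curve, or about coverings whose monodromy groups have order prime to $p$.
\end{enumerate}
\end{remark}

\end{document}
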